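\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

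\begin{document}
\title{On tensors of border rank $4$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every field $K$ we characterize the tensors in $K^{3\times3\times4}$ and $K^{4\times4\times4}$ whose border rank over $K$ is at most $4$. The conditions are integer equations of degrees $5$, $6$ and $9$, the splitting of certain quartic forms, and the existence of $K$-points on certain plane cubics. This gives the set-theoretic salmon theorem in every characteristic, explicit inequalities for real border rank $4$, and a failure of the Hasse principle for border rank. We also determine the ideal over $\Z$ of the $3\times3\times4$ tensors of border rank at most $4$.
\end{abstract}

\section{Introduction}
Let $K$ be a field, and let $K^{m\times n}$ and $K^{m\times n\times l}=K^m\otimes K^n\otimes K^l$ be the spaces of matrices and of $3$-tensors over $K$. The rank of a tensor $\cT$ over $K$ is the least $r$ for which $\cT=\sum_{i=1}^r u_i\otimes v_i\otimes w_i$, with vectors defined over $K$. Its \emph{border rank over $K$}, written $\brank_K\cT$, is the least $r$ for which $\cT=\cT(0)$, where $\cT(\ep)$ has entries in $K[[\ep]]$ and rank at most $r$ over $K((\ep))$. This is the definition used in algebraic complexity \cite[Ch.~15]{BCS}. Over $\C$ and over $\R$ it agrees with the definition by Euclidean limits. Let $V_r(m,n,l;K)$ be the set of tensors with $\brank_K\cT\le r$.

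Allman's salmon problem asks for the equations of $V_4(4,4,4;\C)$. Strassen \cite{St} showed that $V_4(3,3,3;\C)$ is a hypersurface of degree $9$. Friedland \cite{Fr}, completing a reduction proposed by Landsberg and Manivel \cite{LM08}, proved that $V_4(3,3,4;\C)$ is cut out in degrees $9$ and $16$, and $V_4(4,4,4;\C)$ in degrees $5$, $9$ and $16$. Bates and Oeding \cite{BO} found numerically, and Friedland and Gross \cite{FG} proved, that the sextics of \cite{LM04} can replace the equations of degree $16$. For recent work on the geometry of this variety see \cite{JJ}.

Much less is known over other fields. Strassen's hypersurface is treated in all characteristics in \cite[\S5.5]{Sh}. If $K$ is not algebraically closed, equations in general no longer determine the border rank. Real border rank $2$ is characterized in \cite{dSL,SS}. For the general Markov model with nonsingular parameters, semialgebraic conditions are given in \cite{ART}. The nonsingularity hypothesis leaves out the degenerate tensors, which account for most of the work in \cite{Fr}.

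Our main result, Theorem \ref{main}, determines $V_4(4,4,4;K)$ with no hypothesis on the field or on the tensor. We show that $\brank_K\cT\le4$ if and only if three kinds of conditions hold:
\begin{itemize}
\item a fixed finite set of integer polynomials of degrees $5$, $6$ and $9$ vanishes at $\cT$;
\item finitely many quartic forms, with coefficients of degrees $4$ and $8$ in $\cT$, are products of linear forms over $K$;
\item the determinantal cubic of each $3\times3\times3$ subtensor has a nontrivial zero over $K$.
\end{itemize}
If $K$ is algebraically closed, the equations suffice. Thus the theorems of Friedland and of Friedland and Gross extend to every characteristic, including $2$ and $3$. For $K=\R$ the other conditions say that certain symmetric $4\times4$ matrices are positive semidefinite (Corollary \ref{real}). For $K=\Q$ the cubic condition produces a tensor of border rank greater than $4$ which has border rank at most $4$ over every completion (Corollary \ref{hasse}). The characterization extends at once to all formats $m\times n\times l$.

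Our second result, Theorem \ref{ideal}, gives generators of the prime ideal in the format $3\times3\times4$, over $\Z$ and over every field. Over $\C$, generation in degrees $6$ and $9$ was found numerically in \cite{DH}. We do not determine the ideal in the format $4\times4\times4$.

The proof keeps the two-step plan of \cite{LM08,Fr}. If two of the three spaces of slices have dimension $4$, we use Strassen's identity
\begin{equation}\label{str}
X(\adj Y)Z=Z(\adj Y)X.
\end{equation}
Otherwise the tensor has format $3\times3\times4$, and we use Friedland's idea of making its slices symmetric. Irreducibility and dimension arguments say little about approximations defined over $K$. We replace them by explicit deformations inside polynomial families. The obstructions to these deformations are the quartic and cubic conditions above.

In \S2 we construct the conditions and prove that they are necessary. In \S3 we study subspaces satisfying \eqref{str}. The formats $3\times3\times3$ and $3\times3\times4$ are treated in \S4. The main theorem and its corollaries are in \S5, and the ideal is computed in \S6.

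\section{Preliminary results}
For $p=1,2,3$, the $p$-slices $T_{1,p},T_{2,p},\ldots$ of $\cT$ are the matrices obtained by fixing the $p$-th index. Their span is $\T_p(\cT)$. We abbreviate $T_{k,3}$ to $T_k$, and write $\cT\trans$ for the tensor with slices $T_k\trans$. The standard basis vectors and matrix units are $e_i$ and $E_{ij}$. A form \emph{splits} over $K$ if it is zero or a product of linear forms over $K$.

Border rank is subadditive, and it does not increase when linear maps are applied to the three factors. Hence it depends only on $\U=\T_3(\cT)$, and we also write $\brank_K\U$. This number is monotone in $\U$. Put $K'=K((\ep))$.

\begin{lemma}\label{limit}
\begin{enumerate}
\item If $\cT(\ep)$ has entries in $K[[\ep]]$, then $\brank_K\cT(0)\le\brank_{K'}\cT(\ep)$.
\item Let the entries of $\cT(x)$ lie in $K[x_1,\ldots,x_n]$, and let $0\ne g\in K[x_1,\ldots,x_n]$. If $\brank_{K'}\cT(x)\le r$ for all $x\in K'^n$ with $g(x)\neq0$, then $\brank_K\cT(x)\le r$ for all $x\in K^n$.
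\end{enumerate}
\end{lemma}
\begin{proof}
Take an approximation of $\cT(\ep)$ over $K'((\delta))$, and truncate its vectors to Laurent polynomials in $\delta$. The approximating tensor becomes $\cT(\ep)+\sum_{j=1}^N\delta^j\cT_j$, with $\cT_j$ defined over $K'$. Substituting a large power of $\ep$ for $\delta$ proves the first part. The set $x+\ep K[[\ep]]^n$ is a product of infinite sets, so it contains a point where $g\ne0$. Now the second part follows from the first.
\end{proof}

By the first part, in proving upper bounds we may replace a finite field $K$ by $K'$. When we say that the parameters of a polynomial family \emph{may be taken generic}, we are using the second part and renaming $K'$ as $K$.

Let $\cT\in K^{3\times3\times4}$. Its Koszul flattening (see \cite{LO}) is the $9\times12$ matrix of the map
\[
\kappa(\cT):(K^3)^4\to{\textstyle\bigwedge^2}K^3\otimes K^3,\qquad (y_1,\ldots,y_4)\mapsto\sum_k y_k\wedge T_k,
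\]
where $y\wedge ab\trans=(y\wedge a)\otimes b$. The linear functionals on the target are the maps $\omega\otimes b\mapsto\omega\wedge R\trans b$ with $R\in K^{3\times3}$. Such a functional kills the image exactly when every $T_kR$ is symmetric. We then call $R$ a \emph{symmetrizer}. So $\rank\kappa(\cT)\le8$ means that a nonzero symmetrizer exists. This is the degree $9$ condition of \cite{Fr}.

For $x\in K^3$ define $\pi_x:(K^3)^4\to K^4$ by $\pi_x(y)=(x\trans y_1,\ldots,x\trans y_4)$. Delete the $i$-th row of $\kappa(\cT)$, append the four rows of $\pi_x$, and let $q_i(\cT;x)$ be the determinant of the result. It is a ternary quartic in $x$ with coefficients of degree $8$ in $\cT$. If $\ker\kappa(\cT)$ has dimension $4$, then each of $q_1,\ldots,q_9$ is a constant multiple of
\[
q(\cT;x)=\det\big(\pi_x|_{\ker\kappa(\cT)}\big),
\]
and at least one of the constants is nonzero. Changes of bases alter $q$ only by a scalar and a linear substitution. When $T_1,\ldots,T_4$ is a basis of $\U$, we identify $(K^3)^4$ with $K^3\otimes\U$ and write $\kappa(\U)$ and $q(\U;x)$.

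We next give a formula for sextic equations. For $3\times3$ matrices with indeterminate entries put
\[
\phi(W;X,Y,Z)=(\det W)^2\,\tr\big(W^{-1}X\,[W^{-1}Y,W^{-1}Z]\big).
\]
Let $\phi_i(\cT)=\phi(T_i;T_j,T_k,T_l)$, where $(i,j,k,l)$ is an even permutation of $(1,2,3,4)$. This is well defined because $\phi$ is alternating in $X,Y,Z$. We will often meet slices of the form
\begin{equation}\label{block}
T_k=\begin{bmatrix}M_k&0\\ v_k\trans&t_k\end{bmatrix},\qquad M_k\in K^{2\times2},\quad v_k\in K^2,\quad t_k\in K.
\end{equation}
For four such slices let $\Delta=\det(M_1,M_2,M_3,M_4)$, where each $M_k$ is written as the vector $(m_{11},m_{12},m_{21},m_{22})$.

\begin{lemma}\label{sextic}
The function $\phi$ is an integer polynomial of degree $6$. It vanishes on symmetric matrices, and the substitution $X\mapsto PXQ$ in all four arguments multiplies it by $\det(PQ)^2$. For matrices \eqref{block},
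\begin{equation}\label{value}
\phi(T_1;T_2,T_3,T_4)=-t_1^2\Delta .
\end{equation}
\end{lemma}
\begin{proof}
With $A=\adj W$ we have $(\det W)\phi=\tr(AXAYAZ)-\tr(AXAZAY)$. If $W$ is singular, then $A=ab\trans$, and both traces equal $(b\trans Xa)(b\trans Ya)(b\trans Za)$. As $\det W$ is irreducible and primitive, $\phi$ is an integer polynomial. For symmetric matrices, transposition exchanges the two traces. The transformation rule is clear from the definition.

It suffices to check \eqref{value} for invertible $T_1$. Multiplying the four matrices by $T_1^{-1}$ divides both sides by $t_1^2(\det M_1)^2$, so assume $T_1=I$. The left side is then $\tr(M_2[M_3,M_4])$. This is an alternating trilinear form on $K^{2\times2}/KI$, hence a multiple of $\Delta$. Evaluation at $E_{11},E_{12},E_{21}$ gives the factor $-1$.
\end{proof}

For block diagonal slices and the sextics of \cite{LM04}, a formula like \eqref{value} was found by computer in \cite{FG}. Consider the following conditions on $\cT\in K^{3\times3\times4}$.
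\begin{itemize}
\item[(A)] $\rank\kappa(\cT)\le8$ and $\phi_1(\cT)=\cdots=\phi_4(\cT)=0$.
\item[(B)] The quartics $q_i(\cT;x)$ and $q_i(\cT\trans;x)$, $i=1,\ldots,9$, split over $K$.
\item[(C)] For all $i<j<k$, the cubic $\det(x_1T_i+x_2T_j+x_3T_k)$ has a zero in $K^3\setminus\{0\}$.
\end{itemize}

\begin{lemma}\label{nec}
Every $\cT\in V_4(3,3,4;K)$ satisfies {\rm(A), (B), (C)}. If $\cT\in V_4(4,4,4;K)$ and $p\in\{1,2,3\}$, then \eqref{str} holds for linear combinations of the $p$-slices with indeterminate coefficients, and $\det\sum_kx_kT_{k,p}$ splits over $K$.
\end{lemma}
\begin{proof}
All these properties pass from $\cT(\ep)$ over $K'$ to $\cT(0)$ over $K$. For equations this is clear. For splitting it follows from Gauss's lemma. A nontrivial zero of a cubic can be scaled to lie in $K[[\ep]]^3$ with nonzero reduction. So let $\cT=\sum_{j=1}^4u_j\otimes v_j\otimes w_j$.

The equations are identities over $\Z$ in the entries of these vectors, and can be checked for general complex vectors. In the format $4\times4\times4$ the slices then become diagonal after a change of bases, which gives \eqref{str}. The identity $\det\sum_k x_kT_k=\det(u_j)\det(v_j)\prod_jx\trans w_j$ gives the splitting.

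In the format $3\times3\times4$, a change of basis makes each $v_j$ proportional to $u_j$. The slices become symmetric, and (A) follows. Let $\gamma\in\C^4$ be the vector dual to $w_j$ in the basis $w_1,\ldots,w_4$. Then $(\gamma_ku_j)_k$ lies in $\ker\kappa(\cT)$, and it lies in $\ker\pi_x$ when $x\trans u_j=0$. Hence the integer polynomial $q_i$ is divisible by $\prod_jx\trans u_j$. This proves (B).

Finally, a nontrivial combination of any three slices can be chosen in which $u_1v_1\trans$ and $u_2v_2\trans$ have coefficient zero. It is singular, which proves (C).
\end{proof}

\section{Subspaces of $4\times4$ matrices satisfying (\ref{str})}
In this section $K$ is infinite. We use two elementary facts. A linear space of matrices of rank at most one has a common image line or a common kernel hyperplane. Also, a generic hyperplane $\{M:\tr(GM)=0\}$ in $K^{2\times2}$, namely one with $G$ invertible, becomes the space of symmetric matrices after right multiplication by an invertible matrix.

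\begin{lemma}\label{alg}
Let $\cA$ be a commutative unital $K$-algebra of dimension $k\le4$, all of whose residue fields equal $K$. Its multiplication tensor has border rank at most $k$ over $K$.
\end{lemma}
\begin{proof}
We may assume that $\cA$ is local, with maximal ideal $\m$. The algebra $K[x]/(x^k)$ is the limit of the algebras defined by $\prod_{i=1}^k(x-\ep^i)=0$. If $\m^2=0$, then $\cA$ is the limit of the algebras with basis $1,x_1,\ldots,x_{k-1}$ and products $x_ix_j=\delta_{ij}\ep x_i$. Over $K'$ both families are isomorphic to $K'^k$.

In the remaining case $\cA$ has a basis $1,x,y,z$ with $\m^2=Kz$, and the product on $\spn(x,y)$ is $z$ times a symmetric bilinear form. This form may be taken generic, and then it can be diagonalized. So $\cA=K[x,y]/(xy,\,y^2-cx^2)$ with $c\ne0$. Consider
\[
K[[\ep]][x,y]/(xy,\;y^2-cx^2-\ep x-\ep y).
\]
It is spanned by $1,x,y,x^2$, since $cx^3=-\ep x^2$. Over $K'$ it has a double point at $(0,0)$ and simple points at $(0,\ep)$ and $(-\ep/c,0)$. So it is free of rank $4$, and over $K'$ it is a product of algebras already treated. Apply Lemma \ref{limit}.
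\end{proof}

Over $\C$ the next statement follows from the irreducibility of the variety of commuting triples \cite{GS}.

\begin{theo}\label{comm}
Let $\U\subset K^{4\times4}$ be spanned by $I$ and three commuting matrices with all eigenvalues in $K$. Then $\brank_K\U\le4$.
\end{theo}
\begin{proof}
Decompose $K^4$ into indecomposable $\U$-invariant subspaces. It suffices to show that the restriction of $\U$ to a summand $W$ has border rank at most $\dim W$. The restriction generates a local algebra $(\cA,\m)$ with residue field $K$. If $W$ is a cyclic module, then $W\cong\cA$ and Lemma \ref{alg} applies. If $W^*$ is cyclic, transpose.

Otherwise both $W/\m W$ and the socle of $W$ have dimension at least $2$. The socle lies in $\m W$, because a socle vector outside $\m W$ spans a direct summand. Hence $\dim W=4$, and $\m W$ is the socle and has dimension $2$. In a suitable basis $\U$ is spanned by $I$ and three matrices $\left[\begin{smallmatrix}0&N_j\\0&0\end{smallmatrix}\right]$ with $N_j\in K^{2\times2}$. The $N_j$ may be taken generic, so we may assume that they span the symmetric matrices.

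Choose pairwise independent $p_1,\ldots,p_4\in K^2$. Any three of the $p_ip_i\trans$ span the symmetric matrices, and $\sum c_ip_ip_i\trans=0$ with all $c_i\neq0$. Choose $y_i\in K^2$ with $\sum c_ip_iy_i\trans=I_2$. The rank one matrices
\[
R_i=\begin{bmatrix}p_i\\ \ep y_i\end{bmatrix}\begin{bmatrix}\ep y_i\trans&p_i\trans\end{bmatrix}
\]
tend to $\left[\begin{smallmatrix}0&p_ip_i\trans\\0&0\end{smallmatrix}\right]$, and $\ep^{-1}\sum c_iR_i$ tends to $I$.
\end{proof}

In the next proof, the normal form for maximal rank $2$ is classical \cite{AL}, and the one for maximal rank $3$ is Friedland's \cite[Theorem 3.1]{Fr}. We derive both over $K$.

\begin{theo}\label{sing}
Let $\cT\in K^{4\times4\times4}$ with $\dim\T_1(\cT)=\dim\T_2(\cT)=4$. Suppose that no $\T_p(\cT)$ contains an invertible matrix, and that \eqref{str} holds on $\U=\T_3(\cT)$. Then $\brank_K\cT\le4$.
\end{theo}
\begin{proof}
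The hypotheses on $\T_1(\cT)$ and $\T_2(\cT)$ say that
\begin{equation}\label{hyp}
1\le\dim\U w\le3,\qquad 1\le\dim\U\trans w\le3\qquad\text{for all }w\in K^4\setminus\{0\}.
\end{equation}
In particular, the maximal rank in $\U$ is $2$ or $3$.

\medskip\noindent
A: \emph{The maximal rank is $2$.} We may assume that $I_2\oplus0\in\U$. Write $Z\in\U$ in $2\times2$ blocks as $\left[\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right]$. The Schur complement in $(I_2\oplus0)+sZ$ vanishes, so $S=0$ and $RQ=RPQ=0$. By \eqref{hyp}, the blocks $Q$ have no common kernel vector, and neither do the blocks $R\trans$. For general $Z$ both $Q$ and $R$ are nonzero, so both have rank one. Hence the $Q$ have a common image $Kx$ and the $R\trans$ a common image $Ky$. Moreover $y\trans x=0$, and $y\trans Px=0$ for general $Z$, hence for all $Z$.

After conjugation $x=e_1$ and $y=e_2$. Then every element of $\U$ has the form $e_1c\trans+be_2\trans$. Such a matrix is the limit of
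\[
\ep^{-1}\big((e_1+\ep b)(e_2+\ep c)\trans-e_1e_2\trans\big).
\]
So $\brank_K\U\le\dim\U+1$, and we are done unless $\dim\U=4$. In that case the map $Z\mapsto Ze_2$ from $\U$ to $K^4/Ke_1$ is onto, by \eqref{hyp}. Its kernel is spanned by some $e_1c\trans\ne0$. If $w_2\neq0$ and $c\trans w\neq0$, then $\U w=K^4$, a contradiction.

\medskip\noindent
B: \emph{The maximal rank is $3$.} Let $Y\in\U$ have rank $3$ and $\adj Y=uv\trans$. Then \eqref{str} reads $(Xu)(v\trans Z)=(Zu)(v\trans X)$. By \eqref{hyp} we can choose $X$ with $Xu\ne0$ and $v\trans X\ne0$. It follows that
\begin{equation}\label{hyper}
\{Z\in\U:Zu=0\}=\{Z\in\U:v\trans Z=0\}\ \text{ is a hyperplane in }\U .
\end{equation}
Assume that $X_0=I_3\oplus0\in\U$. For $Y=X_0$ the hyperplane $\U_0$ consists of matrices $G\oplus0$. Choose $X_1\in\U\setminus\U_0$. The identity $\det(X_0+sX_1)=0$ gives
\[
X_1=\begin{bmatrix}G_1&f\\ g\trans&0\end{bmatrix},\qquad f,g\neq0,\qquad g\trans G_1^jf=0\quad(j\ge0).
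\]
Thus the nonzero subspaces $\X=K[G_1]f$ and $\Y=K[G_1\trans]g$ of $K^3$ are orthogonal.

For all but finitely many $s$, the matrix $X_0+sX_1$ has rank $3$. Its right and left kernels are spanned by $(-sf_s,1)$ and $(-sg_s,1)$, where $f_s=(I+sG_1)^{-1}f$ and $g_s=(I+sG_1\trans)^{-1}g$. Let $G\oplus0\in\U_0$ and $s\ne0$. By \eqref{hyper} there is $\lambda$ with $(G-\lambda I)f_s=(G\trans-\lambda I)g_s=0$. One eigenvalue $\lambda$ occurs for infinitely many $s$, so these equations hold identically in $s$. Expanding in $s$ gives $(G-\lambda I)\X=(G\trans-\lambda I)\Y=0$. Therefore
\[
\U=\spn(X_0,X_1)+\{N\oplus0:N\in\N\},\qquad \N\X=\N\trans\Y=0,\qquad\dim\N\le2 .
\]

Transposing if necessary, assume $\dim\Y=1$. After conjugation $f=e_1$ and $g=e_2$, and the second row of $G_1$ is a multiple of $e_2\trans$. We may add a multiple of $X_0$ to $X_1$. Operations with the last column and row change the first row and second column of $G_1$ arbitrarily, and they fix $\U_0$. So we can arrange $G_1=cE_{31}$. Each $N\in\N$ has zero first column and zero second row. If $c\ne0$, then $e_3\in\X$, and the third column of $N$ is also zero.

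Suppose that $\dim\N=2$. For $w\in K^4$ let $\bar w$ consist of its first three coordinates. If $w_2\ne0$ and $\dim\N\bar w=2$, then $\U w=K^4$. So $\dim\N\bar w\le1$ for all $\bar w$. This excludes $c\ne0$, where $\N=\spn(E_{12},E_{32})$. For $c=0$, view $\N$ as a plane of $2\times2$ matrices. If it had a basis $N_1,N_2$ with $N_1$ invertible, every vector would be an eigenvector of $N_1^{-1}N_2$, which is impossible. So its nonzero elements have rank one, and they must have a common image. But then $\dim\N\trans\bar w=2$ for general $w$, and $\U\trans w=K^4$. This contradicts \eqref{hyp}.

Hence $\N=KN$, where $N$ may be zero. If $c=0$, then $G_1$ commutes with $N$. If $c\neq0$, then $N=(n_1e_1+n_3e_3)e_2\trans$. We may take $n_1,n_3$ generic and scale so that $n_3=1$. Use the operations above to replace $G_1$ by
\[
cE_{31}+cn_1^2E_{13}+cn_1E_{22}.
\]
Then $G_1N=NG_1=cn_1N$. In both cases replace $X_0$ by $D=X_0+\ep E_{44}$. The matrices $D^{-1}X_1$ and $D^{-1}(N\oplus0)=N\oplus0$ commute. The eigenvalues of the first are $0$ if $c=0$, and lie in $\{0,\pm cn_1\}$ if $c\ne0$. Those of the second lie in $\{0,N_{33}\}$. Theorem \ref{comm} over $K'$ and Lemma \ref{limit} finish the proof.
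\end{proof}

\section{Tensors in $K^{3\times3\times4}$ of border rank at most $4$}
Replacing the slices by $PT_kQ$ replaces a symmetrizer $R$ by $Q^{-1}RP\trans$. So a nonzero symmetrizer can be brought to the form $I$, $E_{11}+E_{22}$ or $E_{33}$. Accordingly, a tensor with a nonzero symmetrizer has one of the following types in suitable bases:
\begin{itemize}
\item[(I)] all $T_k$ are symmetric;
\item[(II)] the $T_k\trans$ have the form \eqref{block}, with all $M_k$ symmetric;
\item[(III)] the $T_k$ have the form \eqref{block}.
\end{itemize}

\begin{theo}\label{333}
A tensor $\cT\in K^{3\times3\times3}$ has $\brank_K\cT\le4$ if and only if it has a nonzero symmetrizer and $\det(x_1T_1+x_2T_2+x_3T_3)$ has a zero in $K^3\setminus\{0\}$.
\end{theo}
\begin{proof}
Necessity follows from Lemma \ref{nec}. We prove sufficiency in three steps, each valid over all fields.

Suppose that the slices are symmetric and that $T_1,T_2$ are singular. Write $T_i=U_i\Sigma_iU_i\trans$ for $i=1,2$, with $U_i\in K^{3\times2}$ and $\Sigma_i$ symmetric. These may be taken generic, so the two kernels are distinct. After a congruence, $T_1e_2=T_2e_1=0$. In this linear family we may take the $(1,1)$ entry of $T_1$ and the $(2,2)$ entry of $T_2$ nonzero. A congruence which adds multiples of the first two rows and columns to the third now makes $T_1$ and $T_2$ diagonal. Finally, we may take the entries $a,b,c$ of $T_3$ in positions $(1,2),(1,3),(2,3)$ nonzero. With $u=(ab,ac,bc)\trans$, the matrix $T_3-(abc)^{-1}uu\trans$ is diagonal. So all slices lie in $\spn(E_{11},E_{22},E_{33},uu\trans)$.

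Next let $\cT$ have type (I). Using the zero of the cubic, we may assume that $T_1=\Sigma\oplus0$. We may take $\det\Sigma$ and the $(3,3)$ entry of $T_3$ nonzero. Hensel's lemma then gives $\eta\in\ep K[[\ep]]$ with $\det(T_1+\ep T_2+\eta T_3)=0$. The first step applies over $K'$ to $T_1,\ T_1+\ep T_2+\eta T_3,\ T_3$, and Lemma \ref{limit} gives the bound over $K$.

For types (II) and (III), we may assume that the slices have the form \eqref{block}. Taking the $M_k$ generic and changing bases, we make all $M_k$ symmetric and $t_1=0$. We may then take $M_1$ invertible. Deform the slices by putting $\ep v_k$ in the upper right block and replacing $t_1$ by $\ep v_1\trans M_1^{-1}v_1$. The first slice stays singular. After the third row is multiplied by $\ep$, all three slices are symmetric. So the second step applies over $K'$.
\end{proof}

In the next three lemmas $K$ is infinite and $\U\subset K^{3\times3}$ has dimension $4$.

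\begin{lemma}\label{sym}
Suppose that $\U$ consists of symmetric matrices. If $K$ is algebraically closed, or if {\rm(B)} holds, then $\brank_K\U\le4$.
\end{lemma}
\begin{proof}
A symmetric matrix $Z$ is a linear functional on quadratic forms, by $z_iz_j\mapsto Z_{ij}$. So $\U$ is the annihilator of two independent quadratic forms $Q_1,Q_2$.

If they have a common factor, each is a product of two linear forms over $K$. Perturb these four linear forms over $K[[\ep]]$ into general position. The new conics meet in four $K'$-points $p_i$, no three collinear. The matrices $p_ip_i\trans$ span the new annihilator, whose limit is $\U$.

Otherwise $\cR=K[z_1,z_2,z_3]/(Q_1,Q_2)$ is a complete intersection with Hilbert function $1,3,4,4,\ldots$. Choose a linear nonzerodivisor $\ell$, and put $\cA=\cR/(\ell-1)$. Both $\cR_2$ and $\cR_3$ map isomorphically onto $\cA$. Our tensor is the product $\cR_1\times\cR_1\to\cR_2=\U^*$, which is a restriction of the product of $\cA$. By Lemma \ref{alg} it suffices to show that the residue fields of $\cA$ equal $K$. This is clear if $K$ is algebraically closed.

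In general, $\ker\kappa(\U)$ consists of the symmetric $3$-tensors with slices in $\U$, so it is $\cR_3^*$. The map $\pi_x$ is dual to multiplication by $\sum x_iz_i$. Hence $q(\U;x)$ is the norm $\Nm_{\cA/K}(\sum x_iz_i)$. By (B) it splits. So the characteristic polynomials of the generators $z_i$ of $\cA$ split, and the residue fields equal $K$.
\end{proof}

The next lemma computes $q$ in the other cases we need.

\begin{lemma}\label{norm}
Let $F$ be a commutative unital $K$-algebra of dimension $3$, and identify $K^{3\times3}$ with $K^3\otimes F=F^3$. Suppose that $\U=Fu\oplus KX$, where $u$ belongs to an $F$-basis of $F^3$. Let
\[
L=\{z\in K^3:\ {\det}_F(u,X,z)=0\}.
\]
Then $\dim\ker\kappa(\U)=3+\dim L$. If $L=Kz\neq0$, then $q(\U;x)=(x\trans z)\Nm_{F/K}(x\trans u)$.
\end{lemma}
\begin{proof}
An element of $K^3\otimes\U$ is uniquely of the form $y\otimes u+z\otimes X$ with $y\in F^3$ and $z\in K^3$. It lies in the kernel exactly when $y\wedge u+z\wedge X=0$ in $\bigwedge_F^2F^3$. This equation is solvable for $y$ if and only if $z\in L$, and then $y$ is unique modulo $Fu$. The map $\pi_x$ sends the element to $(x\trans y)u+(x\trans z)X$. So it is block triangular. Its diagonal blocks are multiplication by $x\trans u$ on $F$ and the scalar $x\trans z$.
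\end{proof}

\begin{lemma}\label{blk}
Suppose that $\U$ has a basis \eqref{block} with $t_k\Delta=0$ for all $k$. If $K$ is algebraically closed, or if {\rm(B)} holds, then $\brank_K\U\le4$.
\end{lemma}
\begin{proof}
Suppose first that all $t_k=0$. Then $\U\subset K^{3\times2}$, and it may be taken generic. Write $\U=\{Z:\tr(G\trans Z)=\tr(H\trans Z)=0\}$. It contains $(Gb\times Hb)b\trans$ for each $b\in K^2$. Fix four pairwise independent vectors $b$. For $G=[e_1\ e_2]$ and $H=[e_2\ e_3]$ the resulting four matrices are independent, by Vandermonde's determinant. So they form a basis of a generic $\U$.

Now assume that some $t_k\neq0$, so $\Delta=0$. Write $\U=\U_0\oplus KX$, where $X$ has last column $e_3$ and $\U_0\subset K^{3\times2}$ consists of the matrices with zero last column. For $x\in K^2$, let $d(x)$ be the determinant of the map $\U_0\to K^3$, $Z\mapsto Zx$. It is a binary cubic.

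\medskip\noindent
A: \emph{$d$ splits over $K$.} A zero of $d$ gives a rank one element $Z_1=a_1b_{11}\trans$ of $\U_0$. For any such element, the determinant of the induced map $\U_0/KZ_1\to K^3/Ka_1$ also splits. Hence $Z_1$ and $a_1$ extend to bases of $\U_0$ and $K^3$ with
\[
Z_j=\sum_{i\le j}a_ib_{ij}\trans,\qquad b_{ij}\in K^2 .
\]
For generic $b_{ij}$ this triangular pencil has distinct eigenvalues in $K$, and it can be diagonalized by triangular changes of bases. Then
\begin{equation}\label{diag}
\U_0=\spn(a_1b_1\trans,\ a_2'b_2\trans,\ a_3'b_3\trans),
\end{equation}
where $a_1,a_2',a_3'$ is a basis and the $b_j=b_{jj}$ are pairwise independent. In particular $\brank_K\U_0\le3$ for all values of the $b_{ij}$.

If the upper left block $M$ is injective on $\U_0$, then $\Delta=0$ allows us to subtract an element of $\U_0$ from $X$ so that $M(X)=0$. Then $X$ has rank one, and we are done.

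Otherwise we can choose $Z_1$ with $a_1=e_3$. Keep $X$ fixed and take the $b_{ij}$ generic, so that \eqref{diag} holds. Write $X=a_1y_1\trans+a_2'y_2\trans+a_3'y_3\trans$. The vectors $y_2,y_3$ have last coordinate zero, so modulo $\U_0$ we can make them multiples of $b_1$. Then $X=a_1y_1\trans+ab_1\trans$ for some $a$. The span of $X$ and $a_1b_1\trans$ is the limit of the span of $a_1b_1\trans$ and $(a_1+\ep a)(b_1+\ep y_1)\trans$. So again $\brank_K\U\le4$.

\medskip
This proves the lemma for algebraically closed fields. Applying it over $\overline K$, together with Lemma \ref{nec}, we get $\dim\ker\kappa(\U\trans)\ge4$ for any $K$.

\medskip\noindent
B: \emph{$d$ does not split over $K$.} We show that (B) fails. After a change of the first two columns, $\U_0=\{[f\ \ \theta f\ \ 0]:f\in K^3\}$ for some $\theta\in K^{3\times3}$. The characteristic polynomial of $\theta$ is irreducible, or is a linear factor times an irreducible quadratic. In either case we can identify $K^3$ with $F=K[\theta]$. Modulo $\U_0$ we have $X=[0\ \ h\ \ a]$ with $a\ne0$. Apply Lemma \ref{norm} to $\U\trans$, with $u=(1,\theta,0)$. Here
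\[
L=\{z\in K^3:\ z_1\theta a-z_2a+z_3h=0\},\qquad\dim L\ge1 .
\]
If $\dim L=1$, then $q(\U\trans;x)$ is a nonzero multiple of $\Nm_{F/K}(x_1+\theta x_2)$ and does not split.

If $\dim L\ge2$, then $\theta a=\lambda a$ for some $\lambda\in K$, and $X=ay\trans$ with $y_3=1$. Let $a_1,a_2$ be a basis of the $\theta$-invariant complement of $Ka$. Then $\U=\U'\oplus\spn(ay\trans,ab\trans)$, where $b=(1,\lambda,0)\trans$ and $\U'$ is the part of $\U_0$ with $f\in\spn(a_1,a_2)$. Every nonzero element of $\U'$ has rank $2$. Therefore
\[
\U'=\{a_1\beta\trans+a_2(\theta'\beta)\trans:\beta\in\spn(e_1,e_2)\}
\]
for an operator $\theta'$ with no eigenvalue in $K$. Identify $\spn(e_1,e_2)$ with the quadratic field $F'=K[\theta']$, and $K^3=\spn(e_1,e_2)\oplus Ky$ with $F'\times K$. In the basis $a_1,a_2,a$ of the first factor, Lemma \ref{norm} applies to $\U$ with the two vectors
\[
\big((1,0),(\theta',0),(0,1)\big)\quad\text{and}\quad\big(0,0,(b,0)\big)
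\]
in place of $u$ and $X$. The equation for $L$ is now $b(\theta'z_1-z_2)=0$, so $L=Ke_3$. Thus $q(\U;x)$ is a nonzero multiple of the irreducible form $\Nm_{F'/K}(x_1+\theta'x_2)$.
\end{proof}

\begin{theo}\label{334}
Let $K$ be any field and $\cT\in K^{3\times3\times4}$. Then $\brank_K\cT\le4$ if and only if {\rm(A), (B), (C)} hold. If $K$ is algebraically closed, {\rm(A)} suffices.
\end{theo}
\begin{proof}
Necessity is Lemma \ref{nec}. For sufficiency we may assume that $K$ is infinite. By (A) there is a nonzero symmetrizer. If three of the slices span $\T_3(\cT)$, apply Theorem \ref{333} to them. Otherwise Lemma \ref{sym} handles type (I). Lemma \ref{blk} handles type (II), after transposition, since there $\Delta=0$. It also handles type (III), since $t_k^2\Delta=-\phi_k(\cT)=0$.
\end{proof}

\section{Tensors in $K^{4\times4\times4}$ of border rank at most $4$}
Let $\cT\in K^{4\times4\times4}$. Choose $p\in\{1,2,3\}$, a row and a column, and delete that row and column from all four $p$-slices. We call the $48$ resulting elements of $K^{3\times3\times4}$ the \emph{subtensors} of $\cT$.

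\begin{theo}\label{main}
Let $K$ be any field and $\cT\in K^{4\times4\times4}$. Then $\brank_K\cT\le4$ if and only if the following conditions hold.
\begin{enumerate}
\item For $p=1,2,3$, the identity \eqref{str} holds for linear combinations $X,Y,Z$ of the $p$-slices with indeterminate coefficients. (Equations of degree $5$.)
\item Every subtensor satisfies {\rm(A)}. (Equations of degrees $6$ and $9$.)
\item For $p=1,2,3$, the quartic $\det\sum_kx_kT_{k,p}$ splits over $K$.
\item Every subtensor satisfies {\rm(B)} and {\rm(C)}.
\end{enumerate}
If $K$ is algebraically closed, of any characteristic, then conditions 1 and 2 suffice.
\end{theo}
\begin{proof}
Necessity follows from Lemma \ref{nec}. The conditions persist under field extension, so for sufficiency we may assume that $K$ is infinite. Among the three spaces $\T_p(\cT)$, either two have dimension at most $3$, or two have dimension $4$. Permute the factors so that these are $\T_1(\cT)$ and $\T_2(\cT)$.

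In the first case, delete a $1$-slice and a $2$-slice which are linear combinations of the other slices in their directions. The resulting subtensor has the same border rank as $\cT$, and Theorem \ref{334} applies.

In the second case, Theorem \ref{sing} applies unless some $\T_p(\cT)$ contains an invertible matrix $Y$. If it does, the space $Y^{-1}\T_p(\cT)$ contains $I$ and is commutative, by \eqref{str}. The characteristic polynomial of $Y^{-1}X$ is $\det(zY-X)/\det Y$. It splits by condition 3, or because $K$ is algebraically closed. Apply Theorem \ref{comm}.
\end{proof}

The theorem settles all formats. Pad a tensor in $K^{m\times n\times l}$ with zeros so that $m,n,l\ge4$. It has border rank at most $4$ if and only if $\dim\T_p(\cT)\le4$ for all $p$, and all its $4\times4\times4$ subarrays satisfy Theorem \ref{main}. Indeed, the dimension bounds are necessary, and under them some subarray has the same border rank as $\cT$.

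None of the three arithmetic conditions can be omitted. Over $\R$, the tensor with slices $I,J,0,0$, where $J^2=-I_4$, violates only condition 3. Its subtensors fit in the format $3\times2\times4$, up to order, which is covered by the first paragraph of the proof of Lemma \ref{blk}. The symmetric matrices annihilating $z_1^2+z_3^2$ and $z_2^2+z_3^2$, padded with zeros, violate only (B). Over a finite field, the padded multiplication tensor of the cubic extension violates only (C).

We now specialize to $K=\R$. For a real polynomial $h$ of degree at most $4$, define the symmetric $4\times4$ matrix $B(h)$ by
\[
\frac{h(z)h'(w)-h(w)h'(z)}{z-w}=\sum_{i,j=0}^3B(h)_{ij}z^iw^j .
\]
By Hermite's theorem, $B(h)$ is positive semidefinite if and only if $h$ is constant or has only real zeros.

\begin{corol}\label{real}
A tensor $\cT\in\R^{4\times4\times4}$ is a limit of real tensors of rank at most $4$ if and only if conditions 1 and 2 of Theorem \ref{main} hold and the matrices
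\[
B\big(z\mapsto f(zv+e_i)\big),\qquad v\in\{0,1,2,3,4\}^n,\quad 1\le i\le n,
\]
are positive semidefinite. Here $f$ runs over the quartics of condition 3, with $n=4$, and the quartics {\rm(B)} of the subtensors, with $n=3$. The entries of these matrices are integer polynomials in $\cT$ of degrees $8$ and $16$ respectively.
\end{corol}
\begin{proof}
The stated conditions are closed, and by Lemma \ref{nec} they hold for tensors of rank at most $4$. Conversely, assume that they hold. By Theorem \ref{main} over $\C$, each $f$ splits over $\C$. If $f\ne0$, then $f(v)\ne0$ for one of the listed $v$. Write $f=f(v)\prod_j\ell_j$ with $\ell_j(v)=1$. The zeros of $f(zv+e_i)$ are the numbers $-\ell_j(e_i)$. They are real, so $f$ splits over $\R$. Condition (C) is automatic, because cubics have odd degree. Hence $\brank_\R\cT\le4$. Truncate the approximating vectors to Laurent polynomials and let $\ep\to0$ through real values.
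\end{proof}

\begin{corol}\label{hasse}
There is a tensor $\cT\in\Q^{3\times3\times3}$ with $\brank_\Q\cT\ge5$ whose border rank is at most $4$ over $\R$ and over every $\Q_p$.
\end{corol}
\begin{proof}
The elliptic curve $y^2+xy=x^3+x^2-1154x-15345$ of conductor $681$ has an element of order $3$ in its Tate--Shafarevich group \cite{CM,Fi}. This element is represented by a smooth plane cubic $C$ with points over every completion of $\Q$ and none over $\Q$. The point $(-18,9)$ of the elliptic curve has order $2$, so it gives a rational divisor class of order $2$ on $C$. The obstruction to representing this class by a line bundle over $\Q$ lies in the Brauer group of $\Q$. It vanishes at every place, because $C$ has local points, and so it is zero.

Thus $C$ has a non-effective theta characteristic over $\Q$. A smooth plane curve with such a line bundle is defined by the determinant of a symmetric matrix of linear forms over the ground field \cite[Theorem 2.2]{II}. So $C$ is given by $\det(x_1T_1+x_2T_2+x_3T_3)=0$ with $T_k\in\Q^{3\times3}$ symmetric. Apply Theorem \ref{333} over $\Q$ and over each completion.
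\end{proof}

\section{The ideal in the format $3\times3\times4$}
For $i<j$ choose $k,l$ so that $(i,j,k,l)$ is an even permutation, and put
\[
\phi_{ii}=\phi_i,\qquad \phi_{ij}=\tfrac12\big(\phi(T_i+T_j;T_j,T_k,T_l)-\phi_i-\phi_j\big).
\]
By \eqref{value}, on tensors \eqref{block} these ten sextics take the values
\begin{equation}\label{ten}
\phi_{ij}=-t_it_j\Delta,\qquad 1\le i\le j\le4 .
\end{equation}

\begin{theo}\label{ideal}
The sextics $\phi_{ij}$ have integer coefficients. Over $\Z$ and over every field, they and the $9\times9$ minors of $\kappa$ generate the ideal of all polynomials in the entries of a $3\times3\times4$ tensor which vanish identically on $\sum_{j=1}^4u_j\otimes v_j\otimes w_j$, where the vectors have indeterminate entries.
\end{theo}
\begin{proof}
Let $K$ be algebraically closed. Let $\cP$ be the polynomial ring over $K$ in the $36$ entries, and $J$ the ideal of the minors. By Theorem \ref{334}, $V=V_4(3,3,4;K)$ is the Zariski closure of the tensors of rank at most $4$. Let
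\[
\tilde E=\{([a],[b],\cT):\ T_kb\in Ka\text{ for all }k\},
\]
a vector bundle of rank $28$ over $\mathbb P^2\times\mathbb P^2$. Let $E$ be its image in the space of tensors. It consists of the tensors of type (III). Tensors of types (I) and (II) lie in $V$, by \S4. So the zero set of $J$ is $V\cup E$.

\medskip\noindent
\emph{The ideal $J$ is radical.} Both $V$ and $E$ are irreducible of dimension at most $32$. Thus $J$ has the maximal possible codimension $12-9+1=4$, and $\cP/J$ is Cohen--Macaulay by the theorem of Eagon and Northcott \cite{EN}. It suffices to find a smooth point of $\cP/J$ on each of $V$ and $E$.

Suppose that the symmetrizers of $\cT$ form a line $KR$. Near $\cT$ the ideal $J$ is generated by the four entries of a Schur complement. Their differentials span the linear forms $\dot\cT\mapsto\langle R,\kappa(\dot\cT)y\rangle$ with $y\in\ker\kappa(\cT)$. So $\cT$ is a smooth point if this form is nonzero for every nonzero $y\in\ker\kappa(\cT)$.

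On $V$ take the slices $E_{11},E_{22},E_{33}$ and the matrix of ones. The symmetrizers are the scalar matrices. For $R=I$ the form is nonzero for all $y\ne0$.

On $E$ take $T_k=M_k\oplus t_k$, where the $M_k$ are a basis of $K^{2\times2}$ and some $t_k\ne0$. A symmetrizer $\left[\begin{smallmatrix}R'&r\\ s\trans&\rho\end{smallmatrix}\right]$ makes every $M_kR'$ symmetric, so $R'=0$. It also satisfies $M_kr=t_ks$ for all $k$, which forces $r=s=0$. Hence $R=E_{33}$. The form attached to $y$ vanishes only if $y_k=c_ke_3$ for all $k$. If such a $y$ lies in $\ker\kappa(\cT)$, then $\sum c_kM_k=0$, so $y=0$. Thus $J$ is the ideal of $V\cup E$.

\medskip\noindent
\emph{Integrality.} For $i<j$ the integer polynomial $2\phi_{ij}$ vanishes on $V$, by the proof of Lemma \ref{nec}. In characteristic $2$ it also vanishes on $E$, by \eqref{ten} and Lemma \ref{sextic}. It then lies in $J$, which has no nonzero element of degree $6$. So its coefficients are even. The vanishing of $\phi_{ij}$ on $\sum_j u_j\otimes v_j\otimes w_j$ is now an identity over $\Z$, and holds in every characteristic.

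\medskip\noindent
\emph{Generation.} On $\tilde E$, the matrices $T_k$ induce four maps $K^3/Kb\to K^3/Ka$. Their determinant $\Delta$ is a section of $\cO(2,-2)$. Locally it is a generic $4\times4$ determinant, so its divisor is reduced. This divisor maps into $V$, by \eqref{value} and Theorem \ref{334}. Hence every $f$ in the ideal of $V$ pulls back to $\Delta\cdot\bar f$, where $\bar f$ lies in the graded $\cP$-module
\[
H=H^0(\tilde E,\cO(-2,2)).
\]

We claim that $H$ is generated by ten elements of degree $2$. The linear equations of the fibers of $\tilde E$ form the bundle $\xi=(W\boxtimes\cO(-1))^{\oplus4}$, where $W=\Omega^1_{\mathbb P^2}(1)$. By \cite[Theorem 5.1.2]{We}, which holds in every characteristic, $H$ is the zeroth homology of a complex with terms
\[
F_i=\bigoplus_jH^{j-i}\big(\mathbb P^2\times\mathbb P^2,\ {\textstyle\bigwedge^j}(W^{\oplus4})(-2)\boxtimes\cO(2-j)\big)\otimes\cP(-j).
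\]
The bundles $\cO(-1)$ and $\cO(-2)$ on $\mathbb P^2$ have no cohomology. By the sequence $0\to W\to\cO^3\to\cO(1)\to0$, neither does $W(-2)$. So $j=0,1,3,4$ contribute nothing. The values $j\ge5$ contribute only to $F_i$ with $i\geq1$, since the base has dimension $4$. For $j=2$,
\[
{\textstyle\bigwedge^2}(W^{\oplus4})(-2)=\cO(-3)^{\oplus4}\oplus\big((W\otimes W)(-2)\big)^{\oplus6}.
\]
The same sequence gives $H^c((W\otimes W)(-2))=H^{c-1}(\Omega^1_{\mathbb P^2})$. So each of the ten summands has a one-dimensional $H^2$ and no other cohomology. Therefore $F_i=0$ for $i<0$ and $F_0=\cP(-2)^{10}$. This proves the claim.

The ten elements $\bar\phi_{ij}$ have degree $2$, and they are linearly independent by \eqref{ten}. So they generate $H$. For $f$ in the ideal of $V$ we can therefore find $g_{ij}\in\cP$ such that $f-\sum g_{ij}\phi_{ij}$ vanishes on $E$. It also vanishes on $V$, so it lies in $J$.

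This proves the theorem over algebraically closed fields, and hence over all fields by extension of scalars. Over $\Z$, the full ideal is the kernel of a map to a free abelian group, so in each degree it is a direct summand. The inclusion into it of the ideal generated by our polynomials is therefore surjective modulo every prime, degree by degree. Hence it is surjective.
\end{proof}

\end{document}
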